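\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}

\begin{document}

\title{Uniform RC-positivity from a single curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short and elementary proof of the theorem of Qing--Sun--Zhou that a rationally connected compact K\"ahler manifold has uniformly RC-positive tangent bundle. The metric is obtained by a conformal change, whose weight is written down from the distance to one rational curve and a Morse function. No partial differential equation is solved, and the same construction works in every dimension at least two.
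\end{abstract}

\keywords{Uniform RC-positivity, rational curves, positive normal bundles.}
\subjclass[2020]{32Q10, 14M22, 53C55, 32F10}

\maketitle

\section{Introduction}

A recurring theme in complex geometry is that positive curvature goes together with an abundance of rational curves. A compact K\"ahler manifold is rationally connected when every pair of its points lies on a rational curve. Yang \cite{Yan18,Yan20} proposed several curvature conditions to detect this property. We are concerned with the following one.

\begin{definition}
A smooth Hermitian metric $h$ on a holomorphic vector bundle $E\to X$ is \emph{uniformly RC-positive at} $x\in X$ if some $u\in T_xX$ satisfies
$$R^h(u,\bar u,v,\bar v)>0\quad\text{for all }v\in E_x\setminus\{0\}.$$
If this holds for all $x\in X$, both $h$ and $E$ are called \emph{uniformly RC-positive}.
\end{definition}

By \cite[Theorem~1.3]{Yan20}, uniform RC-positivity of $TX$ forces a compact K\"ahler manifold $X$ to be projective and rationally connected. Yang asked about the converse in \cite[Problem~4.15]{Yan20}, and Qing, Sun and Zhou recently established it \cite[Theorem~1.3]{QSZ26}. Our purpose is to give a simpler proof of their theorem.

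\begin{theorem}[=Theorem~\ref{Thm:main'}]\label{Thm:main}
The tangent bundle of a rationally connected compact K\"ahler manifold is uniformly RC-positive.
\end{theorem}

The proof in \cite{QSZ26} has two parts. In dimension at least three, it starts from a metric on $TX$ which is positively curved along an embedded very free rational curve. Averaging over the deformations of this curve produces a closed semipositive $(n-1,n-1)$-form. A perturbation and Michelsohn's root construction turn this form into a Gauduchon metric, and an elliptic equation for that metric yields a conformal factor. In dimension two, the proof combines Hitchin's metrics on Hirzebruch surfaces, Yang's theorem on positive holomorphic sectional curvature, and a theorem on blow-ups which occupies \cite[Section~4]{QSZ26}.

We keep the starting point of \cite{QSZ26}: extend a positively curved metric from an embedded curve, then change it conformally. All the other steps just listed are replaced by one calculus lemma, which gives the following statement.

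\begin{theorem}[=Theorem~\ref{Thm:curve'}]\label{Thm:curve}
Let $X$ be a connected compact complex manifold of dimension $n\geq2$, and let $C\subset X$ be a smooth compact curve with Griffiths positive normal bundle. There is a smooth real function $\varphi$ on $X$ with the following property. If $(E,h)$ is a Hermitian holomorphic vector bundle on $X$ whose restriction to $C$ is Griffiths positive, then $e^{-A\varphi}h$ is uniformly RC-positive for all large constants $A$.
\end{theorem}

The idea is that only one good direction is needed at each point. Away from $C$, the Levi form of $\varphi$ has a positive eigenvalue, and a large multiple of it outweighs the curvature of $h$. Near $C$, the metric $h$ is already positive in a direction parallel to $C$, and the Levi form of $\varphi$ is nonnegative in that direction.

\medskip
\textit{Remark}. The ingredients of $\varphi$ have earlier sources. The effect of a positive normal bundle on the Levi form of a distance function is classical in the theory of $q$-convexity; see Barth \cite{Bar70}, Schneider \cite{Sch73} and Fritzsche \cite{Fri76}. Our bump function is a barrier of the kind used in Hopf's maximum principle. The existence of a function which is strictly subharmonic outside a small open set follows from a theorem of Greene--Wu \cite{GW75} (see also \cite{Dem90}); we obtain it by a standard trick with a Morse function. Chou and Wu \cite[Section~2.1]{CW26} use a small multiple of such a function to spread RC-positivity from an open set to the whole manifold, for a metric of nonnegative mean curvature. Step~3 in the proof of Lemma~\ref{Lemma:function} is a perturbation of the same kind. None of these results is assumed below.

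\medskip
\textit{Remark}. Before \cite{QSZ26}, Li--Zhang--Zhang \cite[Theorem~1.7]{LZZ25} had characterized rational connectedness by mean curvature positivity of $TX$, a condition implied by uniform RC-positivity. For surfaces, Theorem~\ref{Thm:main} also follows from Zhang's construction of K\"ahler metrics with positive holomorphic sectional curvature on rational surfaces \cite{Zha26}.

\medskip
Section~\ref{Sec:Pre} fixes the notation. In Section~\ref{Sec:Proof}, we choose the curve, construct $\varphi$, and prove the two theorems.

\section{Preliminaries}\label{Sec:Pre}

All manifolds are connected and of positive dimension, and $n=\dim_\CC X$.

\subsection{Levi forms}

For a smooth real function $f$ and $u\in T_xX$, write
$$L_f(u):=\sum_{i,j}\frac{\partial^2f}{\partial z^i\partial\bar z^j}\,u^i\bar u^j.$$
If $\theta$ is a smooth function of one real variable, then
\begin{equation}\label{eq:chain}
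L_{\theta\circ f}(u)=\theta'(f)\,L_f(u)+\theta''(f)\,|\partial f(u)|^2.
\end{equation}
Given a Hermitian metric $g$ on $TX$, we denote by $\Delta f$ the trace of $L_f$ with respect to $g$, and by
$$\mu_f(x):=\max\{L_f(u)\mid u\in T_xX,\ |u|_g=1\}$$
its largest eigenvalue. The function $\mu_f$ is continuous, its sign does not depend on $g$, and it is positive wherever $\Delta f>0$.

\subsection{Curvature of vector bundles}

In a local holomorphic frame, the Chern curvature of $(E,h)$ is
\begin{equation}\label{eq:curvature}
R^h_{i\bar j\alpha\bar\beta}
=-\frac{\partial^2h_{\alpha\bar\beta}}{\partial z^i\partial\bar z^j}
+h^{\gamma\bar\delta}\,\frac{\partial h_{\alpha\bar\delta}}{\partial z^i}\,
\frac{\partial h_{\gamma\bar\beta}}{\partial\bar z^j}.
\end{equation}
For a smooth real function $F$, this gives
\begin{equation}\label{eq:conformal}
R^{e^{-F}h}(u,\bar u,v,\bar v)
=e^{-F}\bigl(R^h(u,\bar u,v,\bar v)+L_F(u)\,|v|_h^2\bigr).
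\end{equation}

The metric $h$ is \emph{Griffiths positive} if $R^h(u,\bar u,v,\bar v)>0$ whenever $u\neq0$ and $v\neq0$. A bundle is Griffiths positive if it has such a metric. An ample bundle on $\PP^1$ is a direct sum of line bundles $\OO(a_j)$ with $a_j>0$, so the sum of their Fubini--Study metrics makes it Griffiths positive.

Let $C\subset X$ be a smooth compact curve. Any Hermitian metric on $E|_C$ extends to a Hermitian metric $h$ on $E$: extend it in local trivializations along $C$, take any metric over $X\setminus C$, and patch with a partition of unity. By \eqref{eq:curvature}, the curvatures of $h$ and $h|_C$ agree in directions tangent to $C$.

\section{Uniformly RC-positive metrics on rationally connected manifolds}\label{Sec:Proof}

\subsection{The rational curve}

We use three classical facts from algebraic geometry. They also underlie the proof in \cite{QSZ26}.
\begin{enumerate}
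\item[(a)] A rationally connected compact K\"ahler manifold is Moishezon \cite{Cam81}, and hence projective.
\item[(b)] A rationally connected projective manifold $X$ of dimension at least three admits an embedding $\iota:\PP^1\to X$ with $\iota^*TX$ ample \cite[Theorem~IV.3.9]{Kol96}.
\item[(c)] A smooth rationally connected projective surface is rational, and so arises from $\PP^2$ or a Hirzebruch surface $\mathbb{F}_e$ by finitely many point blow-ups (\cite[Corollary~IV.3.8]{Kol96} and \cite[Theorems~V.1 and~V.10]{Bea96}).
\end{enumerate}

\begin{lemma}\label{Lemma:curve}
A rationally connected compact K\"ahler manifold $X$ of dimension $n\geq2$ contains a smooth rational curve with ample normal bundle.
\end{lemma}

\begin{proof}
By (a), $X$ is projective. For $n\geq3$, take the curve in (b). Its normal bundle is a quotient of $\iota^*TX$, hence ample.

For $n=2$, (c) gives a morphism $\pi:X\to X_0$, with $X_0=\PP^2$ or $\mathbb{F}_e$, which is an isomorphism over the complement of a finite set $S\subset X_0$. In $\PP^2$, take a general line. In $\mathbb{F}_e$, take a general member of the very ample system $|\sigma+(e+1)\ell|$, where $\ell$ is a fiber and $\sigma$ is a section with $\sigma^2=-e$ \cite[Theorem~V.2.17]{Har77}. This member is smooth and irreducible and has degree one over the base, so it is a section. In both cases we have a smooth rational curve which has positive self-intersection and misses $S$. Its preimage under $\pi$ is the required curve.
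\end{proof}

\subsection{The auxiliary function}

All the analysis is contained in the next lemma.

\begin{lemma}\label{Lemma:function}
Let $X$ be a connected compact complex manifold of dimension $n\geq2$, and let $C\subset X$ be a smooth compact curve with Griffiths positive normal bundle $N$. There is a smooth real function $\varphi$ on $X$ such that
\begin{enumerate}
\item $\mu_\varphi>0$ on $X\setminus C$;
\item for each $p\in C$, there is a holomorphic vector field $\xi$ on a neighborhood of $p$, with $0\neq\xi(p)\in T_pC$, such that $L_\varphi(\xi)\geq0$ on that neighborhood.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a Griffiths positive metric on $N$. Choose a smooth splitting $TX|_C\simeq TC\oplus N$ and a Hermitian metric $g$ on $TX$ which makes the splitting orthogonal and restricts to the given metric on $N$. We identify $TX$ with the real tangent bundle by $u\mapsto u+\bar u$, and measure distances with $\operatorname{Re}g$.

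\medskip
\noindent\textbf{Step 1: the squared distance to $C$.}

Put $\rho:=\dist(\,\cdot\,,C)^2$. In a tubular neighborhood of $C$ we have $\rho(\exp\nu)=|\nu|_g^2$ for normal vectors $\nu$. So in this neighborhood $\rho$ is smooth and its critical set is $C$. At a point of $C$, its quadratic Taylor term is the squared length of the normal component.

Let $p\in C$. Take holomorphic coordinates $(z,w)\in\CC\times\CC^{n-1}$ centered at $p$ with $C=\{w=0\}$. The classes of the $\partial/\partial w^j$ form a holomorphic frame of $N$; let $H(z)=(H_{j\bar k}(z))$ be its Gram matrix. Every local holomorphic frame of $N$ arises in this way after a substitution $w\mapsto G(z)w$, with $G$ an invertible holomorphic matrix. We may therefore take the frame to be normal at $p$, that is, $dH(0)=0$. By \eqref{eq:curvature} and the positivity of $N$, the matrix $\partial^2H/\partial z\partial\bar z$ is then negative definite at $z=0$, and hence for $z$ near $0$.

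Taylor's formula in $w,\bar w$ reads
$$\rho(z,w)=\sum_{j,k}H_{j\bar k}(z)\,w^j\bar w^k+r(z,w),$$
where $r$ is a sum of cubic monomials in $w,\bar w$ whose coefficients are smooth functions of $(z,w)$. Set $\xi:=\partial/\partial z$. On a small open neighborhood $U_p$ of $p$ we obtain
\begin{equation}\label{eq:rho}
L_\rho(\xi)=\sum_{j,k}\frac{\partial^2H_{j\bar k}}{\partial z\partial\bar z}(z)\,w^j\bar w^k+O(|w|^3)\leq-c_p|w|^2
\end{equation}
with a constant $c_p>0$.

\medskip
\noindent\textbf{Step 2: a bump function around $C$.}

Fix $\varepsilon\in(0,\frac12)$ so small that $\{\rho\leq\varepsilon\}$ lies both in the tubular neighborhood and in $\bigcup_{p\in C}U_p$. Put $t:=\varepsilon-\rho$, and define a smooth function on $X$ by
$$\eta:=\begin{cases}e^{-1/t}&\text{on }\{\rho<\varepsilon\},\\ 0&\text{on }\{\rho\geq\varepsilon\}.\end{cases}$$
On $\{\rho<\varepsilon\}$ we have $0<t<\frac12$, and \eqref{eq:chain} gives
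\begin{equation}\label{eq:eta}
L_\eta(u)=\frac{\eta}{t^4}\Bigl((1-2t)\,|\partial\rho(u)|^2-t^2L_\rho(u)\Bigr).
\end{equation}
Taking $u=\xi$ and using \eqref{eq:rho}, we find
\begin{equation}\label{eq:inside}
L_\eta(\xi)\geq0\ \text{ on }U_p\cap\{\rho<\varepsilon\},
\qquad
\mu_\eta>0\ \text{ on }\{0<\rho<\varepsilon\}.
\end{equation}

The trace of the bracket in \eqref{eq:eta} is $(1-2t)|\partial\rho|_g^2-t^2\Delta\rho$. This function is continuous on the compact set $\{\rho\leq\varepsilon\}$, and it equals $|\partial\rho|_g^2>0$ on $\{\rho=\varepsilon\}$. It is therefore positive on $\{\delta\leq\rho\leq\varepsilon\}$ for some $\delta\in(0,\varepsilon)$. Since all derivatives of $\eta$ vanish on $\{\rho\geq\varepsilon\}$, we get
\begin{equation}\label{eq:outside}
\Delta\eta\geq0\quad\text{on }\{\rho\geq\delta\}.
\end{equation}

\medskip
\noindent\textbf{Step 3: a small perturbation.}

There is a smooth real function $f$ on $X$ whose critical points all lie in $\{\rho<\delta\}$. Indeed, take a Morse function and move its finitely many critical points into this open set one at a time. This is possible because the complement of the other critical points is connected, and compactly supported diffeomorphisms act transitively on a connected manifold (see \cite[\S4]{Mil65}). By \eqref{eq:chain} and compactness, we can fix $k>0$ so large that
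\begin{equation}\label{eq:Morse}
\Delta e^{kf}=ke^{kf}\bigl(\Delta f+k|\partial f|_g^2\bigr)>0\quad\text{on }\{\rho\geq\delta\}.
\end{equation}

Let $\chi$ be a smooth real function equal to $0$ on $\{\rho\leq\delta/2\}$ and to $1$ on $\{\rho\geq\delta\}$. For $s>0$, set
$$\varphi:=\eta+s\chi e^{kf}.$$
We check the two assertions region by region.
\begin{itemize}
\item On $\{\rho<\delta/2\}$ we have $\varphi=\eta$. Thus \eqref{eq:inside} gives (2), and also gives $\mu_\varphi>0$ at the points of this region outside $C$.
\item On the compact set $\{\delta/2\leq\rho\leq\delta\}$, the function $\mu_\eta$ has a positive minimum by \eqref{eq:inside}. Since $\mu_\varphi\to\mu_\eta$ uniformly as $s\to0$, we can fix $s>0$ such that $\mu_\varphi>0$ on this set.
\item On $\{\rho>\delta\}$, \eqref{eq:outside} and \eqref{eq:Morse} give $\Delta\varphi=\Delta\eta+s\Delta e^{kf}>0$, so $\mu_\varphi>0$.
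\end{itemize}
Hence $\varphi$ satisfies (1) and (2).
\end{proof}

\subsection{Construction of the metric}

\begin{theorem}[=Theorem~\ref{Thm:curve}]\label{Thm:curve'}
Let $X$, $C$ and $\varphi$ be as in Lemma~\ref{Lemma:function}. If $(E,h)$ is a Hermitian holomorphic vector bundle on $X$ whose restriction to $C$ is Griffiths positive, then $e^{-A\varphi}h$ is uniformly RC-positive for all large constants $A$.
\end{theorem}

\begin{proof}
By \eqref{eq:conformal}, we must find at each $x\in X$ a vector $u\in T_xX$ such that
\begin{equation}\label{eq:goal}
R^h(u,\bar u,v,\bar v)+A\,L_\varphi(u)\,|v|_h^2>0\quad\text{for all }v\in E_x\setminus\{0\}.
\end{equation}

\medskip
\noindent\textbf{Region I: near $C$.}

Let $p\in C$, and take $\xi$ from Lemma~\ref{Lemma:function}(2). The Hermitian form $v\mapsto R^h(\xi,\bar\xi,v,\bar v)$ is positive definite at $p$, because $\xi(p)$ is a nonzero vector tangent to $C$. So $p$ has an open neighborhood $V_p$ on which this form is positive definite and $L_\varphi(\xi)\geq0$. On $V_p$, the vector $u=\xi$ satisfies \eqref{eq:goal} for every $A\geq0$.

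\medskip
\noindent\textbf{Region II: away from $C$.}

The set $K:=X\setminus\bigcup_{p\in C}V_p$ is compact, misses $C$, and does not depend on $A$. By Lemma~\ref{Lemma:function}(1) and compactness, there are constants $m,M>0$ such that
$$\mu_\varphi\geq m\quad\text{and}\quad R^h(u,\bar u,v,\bar v)\geq-M|u|_g^2|v|_h^2\quad\text{on }K.$$
At $x\in K$, choose a $g$-unit vector $u$ with $L_\varphi(u)\geq m$. Then \eqref{eq:goal} holds as soon as $A>M/m$.
\end{proof}

\begin{theorem}[=Theorem~\ref{Thm:main}]\label{Thm:main'}
The tangent bundle of a rationally connected compact K\"ahler manifold $X$ is uniformly RC-positive.
\end{theorem}

\begin{proof}
For $n=1$ the manifold is $\PP^1$, and the Fubini--Study metric will do. For $n\geq2$, Lemma~\ref{Lemma:curve} provides a smooth rational curve $C\subset X$ with ample normal bundle $N$. The bundle $TX|_C$ is an extension of $N$ by $TC\simeq\OO(2)$, so it is ample too. As $C\simeq\PP^1$, both $N$ and $TX|_C$ are Griffiths positive. Extend a Griffiths positive metric on $TX|_C$ to a Hermitian metric $h$ on $TX$, and apply Theorem~\ref{Thm:curve'} to $(TX,h)$.
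\end{proof}

\begin{remark}
The K\"ahler hypothesis served only to find the curve. The same proof shows that $TX$ is uniformly RC-positive for every connected compact complex manifold $X$ which contains a smooth rational curve with ample normal bundle. Twistor spaces of compact self-dual four-manifolds are examples, since twistor lines have normal bundle $\OO(1)^{\oplus2}$ \cite{AHS78}.
\end{remark}

\begin{remark}
The hypothesis on the normal bundle cannot be dropped from Theorem~\ref{Thm:curve}. If $C$ is a $(-1)$-curve on a compact surface $X$, then $E=\OO_X(-C)$ is positive on $C$. But $E^*$ has a nonzero holomorphic section, so $E$ is not uniformly RC-positive by \cite[Corollary~3.1]{Yan20}.
\end{remark}

\end{document}
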